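\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Non-isometric embeddings of free $p$-spaces]{A short proof that
inclusions need not induce isometries of Lipschitz free $p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena, C\'uth and Doucha proved that for $0<p<1$ and
$p\le q\le 1$ there are $q$-metric spaces $\NN\subset\MM$ such that the
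natural map from $\F_p(\NN)$ into $\F_p(\MM)$ is an isomorphic embedding whose
inverse has norm at least $2^{1/q}$. We derive this theorem in a few lines from
the definition of the free $p$-norm, by testing against the $p$-norm
$\max\{\Vert x^+\Vert_p,\Vert x^-\Vert_p\}$ on $\Rea^k$. We also include a direct
proof of their theorem that the Lipschitz free $p$-space over an infinite
separable ultrametric space is isomorphic to $\ell_p$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In a Banach space, a lower estimate for the norm of a vector can
always be certified by a linear functional. In a $p$-Banach space with $0<p<1$
this is no longer so, and lower estimates tend to be the expensive part of an
argument. Lipschitz free $p$-spaces are a case in point. To bound the norm of an
element of $\F_p(\MM)$ from above one only has to decompose it, whereas to bound
it from below one has to either control all its decompositions or find a
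suitable $p$-normed space into which to map $\MM$.

These spaces were defined by Albiac and Kalton \cite{AK}, who asked whether an
inclusion $\NN\subset\MM$ induces an isometric embedding of $\F_p(\NN)$ into
$\F_p(\MM)$, as it does for $p=1$. Albiac, Ansorena, C\'uth and Doucha gave a
negative answer in \cite[Theorem 6.1]{AACD}. Later it was shown that the induced
map is always an isomorphic embedding, by C\'uth and Raunig \cite{CR} for metric
spaces and by Albiac and Ansorena \cite{AA} in general.

The difficulty in \cite[Theorem 6.1]{AACD} is a lower estimate for positive
elements over a space in which all nonzero distances equal $1$. The original
proof obtains it from a $p$-convex body in $\Rea^k$ that is glued together from
$2^k$ pieces, one for each orthant \cite[Proposition 4.15]{AACD}. The simplest
proof we know of in the literature is that of C\'uth and Raunig
\cite[Theorem 2.8 and Remark 2.9]{CR}. They deduce the estimate from their
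formula for the free $p$-norm as a minimum over spanning trees
\cite[Theorem 2.2]{CR}. That formula rests in turn on the Arens--Eells
description of $\F_p(\MM)$, on Carath\'eodory's theorem for $p$-convex sets, and
on a description of the bases made of molecules. Our purpose is to show that
none of this is needed, because a $p$-norm that does the job can simply be
written down.

After recalling the definitions in Sect.~\ref{Prelim}, we prove the theorem, for
the whole range of $p$ and $q$ and with the same constant, in Sect.~\ref{Main}.
The example and the test vectors are those of \cite{AACD}, and so is the plan of
mapping into a renorming of $\Rea^k$. Our contribution is the choice of the
renorming. Its formula is borrowed from the Banach spaces that Bynum
\cite{Bynum} introduced, for $p>1$, in the study of normal structure.
Sect.~\ref{Ultra} is independent of Sect.~\ref{Main}. There we give a direct
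proof of the other result announced in the abstract of \cite{AACD}, which
concerns ultrametric spaces.

All vector spaces are real and $\Nat=\{1,2,\dots\}$. Our terminology follows
\cite{AACD}, but the proofs use no result from that paper or from any of the
others cited above.

\section{Preliminaries}\label{Prelim}

\noindent We need only the definition of $\F_p(\MM)$ and two immediate
consequences of it. Throughout this section $0<p\le 1$.

\subsection{$p$-metrics and $p$-norms}
A map $\rho\colon\MM\times\MM\to[0,\infty)$ is a \textit{$p$-metric} if $\rho^p$
is a metric. The space $\MM$ is \textit{pointed} if it has a distinguished point
$0$. A \textit{$p$-norm} on a vector space is an absolutely homogeneous
function, positive on nonzero vectors, such that
$\Vert x+y\Vert^p\le\Vert x\Vert^p+\Vert y\Vert^p$. A complete $p$-normed space is a
\textit{$p$-Banach space}. Since
\begin{equation}\label{eq:sub}
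(s+t)^p\le s^p+t^p,\qquad s,t\ge 0,
\end{equation}
the formula $\Vert x\Vert_p=(\sum_j|x_j|^p)^{1/p}$ defines a $p$-norm. By
\eqref{eq:sub} with exponent $p/q$, a $q$-metric is a $p$-metric whenever
$p\le q\le 1$.

\subsection{Lipschitz free $p$-spaces}
Let $(\MM,\rho)$ be a pointed $p$-metric space. Let $\PP(\MM)$ be the vector
space with basis $(\delta(x))_{x\in\MM\setminus\{0\}}$, and put $\delta(0)=0$.
On $\PP(\MM)$ consider the $p$-seminorm
\begin{equation}\label{eq:def}
\Big\Vert\sum_{j=1}^k a_j\,\delta(x_j)\Big\Vert_{\F_p(\MM)}
=\sup\Big\Vert\sum_{j=1}^k a_j\,f(x_j)\Big\Vert_Y,
\end{equation}
where $Y$ runs over all $p$-normed spaces and $f\colon\MM\to Y$ over all
$1$-Lipschitz maps with $f(0)=0$. The \textit{Lipschitz free $p$-space}
$\F_p(\MM)$ is the associated $p$-Banach space. That is, we factor out the
vectors of seminorm zero (in fact there are none but $0$) and complete.

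The first consequence of \eqref{eq:def} is that
\begin{equation}\label{eq:mol}
\Vert\delta(x)-\delta(y)\Vert_{\F_p(\MM)}\le\rho(x,y),\qquad x,y\in\MM.
\end{equation}
The second is that a Lipschitz map $f$ from $\MM$ into a $p$-Banach space $Y$
with $f(0)=0$ induces a linear operator $T_f\colon\F_p(\MM)\to Y$ with
$T_f(\delta(x))=f(x)$ and $\Vert T_f\Vert\le\Lip(f)$. Combining the two, a
Lipschitz map $g\colon\MM_1\to\MM_2$ with $g(0)=0$ induces a linear operator
\[
L_g\colon\F_p(\MM_1)\to\F_p(\MM_2),\qquad
L_g(\delta(x))=\delta(g(x)),\qquad \Vert L_g\Vert\le\Lip(g).
\]

\section{Linearizations of inclusions}\label{Main}

\noindent We want a $p$-norm on $\Rea^k$ for which the unit vectors
$\ee_1,\dots,\ee_k$ and the origin are at distance $1$ from one another, while
$\ee_1+\dots+\ee_k$ has norm $k^{1/p}$. The usual $p$-norm fails because
$\Vert\ee_i-\ee_j\Vert_p=2^{1/p}$. The remedy is to measure separately the
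positive part $x^+$ and the negative part $x^-=(-x)^+$ of a vector $x$.

\begin{Lemma}\label{lem:norm}
For $0<p\le1$ and $k\in\Nat$, the formula
\[
\Vert x\Vert_\pm=\max\{\Vert x^+\Vert_p,\Vert x^-\Vert_p\}
\]
defines a $p$-norm on $\Rea^k$.
\end{Lemma}

\begin{proof}
Positivity is clear. So is homogeneity, since a change of sign swaps $x^+$ and
$x^-$. As $(x+y)^+\le x^++y^+$ coordinatewise, \eqref{eq:sub} gives
\[
\Vert(x+y)^+\Vert_p^p\le\Vert x^+\Vert_p^p+\Vert y^+\Vert_p^p
\le\Vert x\Vert_\pm^p+\Vert y\Vert_\pm^p.
\]
Replacing $x$ and $y$ with $-x$ and $-y$ gives the same bound for
$\Vert(x+y)^-\Vert_p^p$.
\end{proof}

\begin{Theorem}[cf.\ {\cite[Theorem 6.1]{AACD}}]\label{thm:main}
Let $0<p<1$ and $p\le q\le1$. There are a $q$-metric space $(\MM,\rho)$ and a
subset $\NN\subset\MM$ such that, if $\jmath\colon\NN\to\MM$ is the inclusion,
then $L_\jmath\colon\F_p(\NN)\to\F_p(\MM)$ is an isomorphic embedding with
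$\Vert L_\jmath^{-1}\Vert=2^{1/q}$. In particular, $L_\jmath$ is not an isometry.
\end{Theorem}

\begin{proof}
Let $\NN=\{0\}\cup\Nat$ and $\MM=\NN\cup\{z\}$, where $z$ is a new point. Put
$\rho(j,z)=\rho(z,j)=2^{-1/q}$ for $j\in\Nat$, and let all other distances
between distinct points be $1$. The nonzero values of $\rho^q$ are $1/2$ and
$1$, so $\rho$ is a $q$-metric. The map $r\colon\MM\to\NN$ that fixes $\NN$ and
sends $z$ to $0$ is $2^{1/q}$-Lipschitz, and $L_r\circ L_\jmath=\Id$. Hence
$L_\jmath$ is an isomorphic embedding with
$\Vert L_\jmath^{-1}\Vert\le2^{1/q}$.

Fix $k\in\Nat$ and let $\mu=\delta(1)+\dots+\delta(k)$. Define
$f\colon\NN\to(\Rea^k,\Vert\cdot\Vert_\pm)$ by $f(j)=\ee_j$ for $1\le j\le k$ and
$f(j)=0$ otherwise. Since
$\Vert\ee_i\Vert_\pm=\Vert\ee_i-\ee_j\Vert_\pm=1$ for $i\ne j$, the map $f$ is
$1$-Lipschitz. By Lemma~\ref{lem:norm} and \eqref{eq:def},
\[
\Vert\mu\Vert_{\F_p(\NN)}^p\ge\Vert\ee_1+\dots+\ee_k\Vert_\pm^p=k.
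\]
In $\F_p(\MM)$ we may pass through $z$, and \eqref{eq:mol} yields
\[
\Vert L_\jmath(\mu)\Vert_{\F_p(\MM)}^p
=\Big\Vert k\,\delta(z)+\sum_{j=1}^k\big(\delta(j)-\delta(z)\big)
\Big\Vert_{\F_p(\MM)}^p\le k^p+2^{-p/q}k.
\]
Therefore $\Vert L_\jmath^{-1}\Vert^p\ge(k^{p-1}+2^{-p/q})^{-1}$. As $p<1$,
letting $k\to\infty$ gives $\Vert L_\jmath^{-1}\Vert\ge2^{1/q}$.
\end{proof}

\begin{Remark}
Lemma~\ref{lem:norm} also recovers the more general estimate that C\'uth and
Raunig obtain from their tree formula. Let $\MM$ be a pointed $p$-metric space
in which $\rho(x,0)\le\rho(x,y)$ whenever $x\ne y$, and let
$F\subset\MM\setminus\{0\}$ be finite. Put $f(x)=\rho(x,0)\,\ee_x\in\Rea^F$ for
$x\in F$, and $f(x)=0$ otherwise. For $x\ne y$ we have
\[
\Vert f(x)-f(y)\Vert_\pm\le\max\{\rho(x,0),\rho(y,0)\}\le\rho(x,y).
\]
So \eqref{eq:def} and \eqref{eq:mol} give
\[
\Big\Vert\sum_{x\in F}a_x\,\delta(x)\Big\Vert_{\F_p(\MM)}^p
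=\sum_{x\in F}a_x^p\,\rho^p(x,0),\qquad a_x\ge0.
\]
This is the implication (c)$\Rightarrow$(a) of \cite[Theorem 2.8]{CR} for finite
sums, from which the case of infinite sums follows by taking limits.
\end{Remark}

By \cite{AA}, the norm of $L_\jmath^{-1}$ is always bounded by a constant that
depends only on $p$. We do not know the answer to the following natural
question, which goes back to the study of such constants in \cite{CR}.

\begin{Question}
Given $0<p<1$ and $p\le q\le 1$, what is the supremum of
$\Vert L_\jmath^{-1}\Vert$ over all inclusions of $q$-metric spaces?
\end{Question}

\section{Ultrametric spaces}\label{Ultra}

\noindent A metric $\rho$ is an \textit{ultrametric} if
$\rho(x,z)\le\max\{\rho(x,y),\rho(y,z)\}$ for all $x$, $y$, $z$. The next theorem
is due to C\'uth and Doucha \cite{CD} for $p=1$. It was extended to $p<1$ in
\cite[Sect.~5]{AACD} by means of $\Rea$-trees and Stiles' theorem on
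complemented subspaces of $\ell_p$. One can instead write down the isomorphism
and its inverse. The device we use is a familiar one: commuting retractions
appear in \cite{CD}, and nested nets are used for $p=1$ in \cite{ALO}.

\begin{Theorem}
Let $(\MM,\rho)$ be an infinite separable pointed ultrametric space and let
$0<p\le1$. Then $\F_p(\MM)$ is isomorphic to $\ell_p$.
\end{Theorem}

\begin{proof}
For each $n\in\Int$ the closed balls of radius $2^n$ form a partition of $\MM$.
Well-order $\MM$ with $0$ as its first point, and let $r_n(x)$ be the first
point of the ball of radius $2^n$ that contains $x$. Then:
\begin{enumerate}
\item[(a)] $\rho(x,r_n(x))\le2^n$, and $r_n(x)=r_n(y)$ if $\rho(x,y)\le2^n$. In
particular, $r_n(x)=0$ for $n$ large enough.
\item[(b)] $r_m\circ r_n=r_{\max\{m,n\}}$. For $m\ge n$ this follows from (a).
For $m<n$ it holds because the first point of a ball is also the first point of
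any smaller ball containing it.
\end{enumerate}
Set
\[
\Gamma=\{(n,u)\in\Int\times\MM\colon u=r_n(u)\ne r_{n+1}(u)\}.
\]
Let $\ee_{n,u}$ be the corresponding unit vector of $\ell_p(\Gamma)$ if
$(n,u)\in\Gamma$, and $\ee_{n,u}=0$ otherwise. Note that $\ee_{n,0}=0$ for all
$n$. By (a), the series
\[
f(x)=\sum_{n\in\Int}2^n\,\ee_{n,r_n(x)}
\]
converges in $\ell_p(\Gamma)$, $f(0)=0$, and
\[
\Vert f(x)-f(y)\Vert_p^p\le2\sum_{2^n<\rho(x,y)}2^{np}
\le\frac{2}{1-2^{-p}}\,\rho^p(x,y).
\]
Thus $T_f\colon\F_p(\MM)\to\ell_p(\Gamma)$ is bounded. In the opposite
direction, by (a) and \eqref{eq:mol}, the rule
\[
S(\ee_{n,u})=2^{-n}\big(\delta(u)-\delta(r_{n+1}(u))\big),
\qquad(n,u)\in\Gamma,
\]
defines an operator $S\colon\ell_p(\Gamma)\to\F_p(\MM)$ with
$\Vert S\Vert\le2$.

By (b), for all $n\in\Int$ and $x\in\MM$ we have
\[
S(2^n\,\ee_{n,r_n(x)})=\delta(r_n(x))-\delta(r_{n+1}(x)),
\]
both sides being zero if $(n,r_n(x))\notin\Gamma$. Summing over $n$ and using
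(a) and \eqref{eq:mol}, we get $S(f(x))=\delta(x)$. Hence $S\circ T_f=\Id$.

Now let $(n,u)\in\Gamma$ and put $v=r_{n+1}(u)$. By (b), the terms with index
$m>n$ in the series $f(u)$ and $f(v)$ agree. Again by (b), $r_m(u)=u$ for
$m\le n$ and $r_m(v)=v$ for $m\le n+1$. So the only nonzero term with index
$m\le n$ in either series is the term $2^n\,\ee_{n,u}$ of $f(u)$. Therefore
$f(u)-f(v)=2^n\,\ee_{n,u}$, that is, $T_f\circ S=\Id$.

It remains to count $\Gamma$. Each of our partitions consists of open sets and
is therefore countable, so $\Gamma$ is countable. Testing \eqref{eq:def} with
the real-valued maps $\rho(\cdot,y)-\rho(0,y)$ shows that $\delta=S\circ f$ is
one-to-one as a map into $\F_p(\MM)$. Hence so is $f$. Since each coordinate of
$f$ takes at most two values and $\MM$ is infinite, $\Gamma$ is infinite.
\end{proof}

\end{document}
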